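# Self-normalized sums in every ℓᵖ norm: the Logan–Mallows–Rice–Shepp problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divide the sum of an i.i.d. sample in $\mathbb R^d$ by the $\ell^p$ norm of the sample, where $0<p\le\infty$. We determine exactly when this ratio has a non-constant limit law: either the summands are attracted to a strictly stable law, or one summand dominates. For general distributions this was known for $d=1$, $p=2$, by a theorem of Chistyakov and Götze. For $d=1$ and $p\ne2$ we prove more: convergence of the mean and variance of the ratio, with positive limiting variance, already forces convergence in distribution. The proof uses the characters of the sum/max semigroup and of its $\ell^p$ analogues.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$ with $P(X\neq0)>0$, and let $|\cdot|$ be the Euclidean norm. Fix $0<p\le\infty$ and put
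$$
S_n=\sum_{i\le n}X_i,\qquad V_n=\Big(\sum_{i\le n}|X_i|^p\Big)^{1/p},\qquad R_n=\frac{S_n}{V_n}.
$$
Here $V_n=\max_{i\le n}|X_i|$ if $p=\infty$, and $0/0=0$.

Logan, Mallows, Rice and Shepp [14] studied $R_n$ for general $p$ when $X$ is real and attracted to a stable law. They conjectured that the only nontrivial limits of self-normalized sums are those arising from stable laws. The conjecture is usually quoted for $p=2$, where $R_n$ is equivalent to Student's statistic. We settle the question for every $p$ and every $d$.

### Previous results

Convergence of $R_n$ under stable attraction goes back to Darling [6], to [14], and to Chow and Teugels [5]. Matsui, Mikosch and Wintenberger [16, 17] treat vectors and stationary sequences. The best converse results known to me are these.

* **$d=1$, $p=2$.** Giné, Götze and Mason [9] characterized the standard normal limit. Chistyakov and Götze [4] characterized all limits.
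* **$p=\infty$, one-sided variables.** Breiman [3] treated $X\ge0$. See also Bingham and Teugels [2] and [1, §8.15].
* **Nonnegative variables, possibly with independent signs or marks.** Moment criteria for regular variation were found by Fuchs, Joffe and Teugels [8], Mason and Zinn [15], and Kevei and Mason [12]. See [19] for recent work on Breiman's conjecture, including a proof announced by Lenzi.

The recent converse theorems for triangular arrays [13] and Hotelling's statistic [20] concern quadratic normalization and Gaussian attraction.

### New results

Consider two conditions.

**(S)** For some $x_n>0$, $S_n/x_n$ converges in distribution to a non-constant strictly $\alpha$-stable vector, where either $\alpha<\min(p,2)$ or $\alpha=p=2$.

**(D)** The tail $P(|X|>x)$ is positive and slowly varying, and the law of $X/|X|$ given $|X|>x$ converges weakly to some law $\sigma$ as $x\to\infty$.

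**Theorem 1.** *Let $d\ge1$ and $0<p\le\infty$. If $R_n$ converges in distribution to a non-constant limit, then (S) or (D) holds.*

*Conversely, under (S) or (D), $R_n$ converges in distribution, together with all its moments. The limit is constant in exactly two cases:*

* *(D) holds and $\sigma$ is a point mass;*
* *(S) holds, $p=1$, and the Lévy measure is carried by a half-line.*

**Theorem 2.** *Let $d=1$ and $0<p\le\infty$. Suppose that $ER_n\to m\in\mathbb R$ and that $\operatorname{Var}R_n$ has a finite positive limit. If $p=2$ and $m=0$, suppose also that $ER_n^4$ converges. Then (S) or (D) holds. In particular, $R_n$ converges in distribution.*

To my knowledge, the necessity in Theorem 1 is new for every $(d,p)\ne(1,2)$. It includes the two-sided converse to Darling's theorem on the ratio of the sum to the maximum. Theorem 2 strengthens the conclusion of [4] even at $p=2$, since it assumes convergence of at most three moments. The proofs do not use [4] or [9].

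### Method

We start from the idea of Hees and Scheffler [11]: a sum and a maximum together form one random walk on a semigroup, and the characters of that semigroup factorize the joint law. Related hybrid transforms appear in [5, 16].

The pair $(S_n,V_n)$ is such a walk for every $p$. Integrating its characters over all scales gives the moments of $R_n$, as was done for $p=2$ in [14, 9]. The resulting identities are nonlinear in the law of $X$. The main observation is that, in every scaling limit, the first-moment identity makes the second-moment identity *linear*. All solutions of the linear equation are log-convex, and this forces regular variation. Passing to scaling limits to obtain a convolution equation is the strategy of the Mercerian theorems of Drasin–Shea and Jordan [1, Ch. 5].

Besides the classical theory of attraction to stable laws [18], we use three results.

**Karamata's theorem** [1, §1.7]. Let $U$ be a finite positive measure on $[0,1]$, $k\in\{1,2\}$ and $\ell\ge0$. Then $n^k\int(1-u)^nU(du)\to\ell$ if and only if $U[0,u]=\ell u^k/k!+o(u^k)$ as $u\downarrow0$. (Substitute $1-u=e^{-v}$ in the usual statement.) Also, if $Z\ge0$ and $1-Ee^{-sZ}$ is slowly varying at $0$, then $Z$ has a slowly varying tail [1, Cor. 8.1.7].

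**Deny's theorem** [7]. Let $H$ be a positive Radon measure on $\mathbb R$ whose support contains an interval. Every continuous $F\ge0$ satisfying $F(x)=\int F(x+h)H(dh)$ for all $x$ is a nonnegative combination of the real exponentials $e^{\lambda x}$ with $\int e^{\lambda h}H(dh)=1$. There are at most two of these.

**Darling's theorem** ([6]; [1, §8.15]). If $Z_i\ge0$ are i.i.d. with a slowly varying tail, then $\sum_{i\le n}Z_i/\max_{i\le n}Z_i\to1$ in probability.

## 2. The transform and a priori bounds

Put $u\oplus v=(u^p+v^p)^{1/p}$ and $w(u)=e^{-u^p}$. For $p=\infty$, put $u\oplus v=\max(u,v)$ and $w(u)=1_{\{u\le1\}}$. Then $w(u\oplus v)=w(u)w(v)$, so
$$(x,v)\mapsto e^{i\langle\theta,x\rangle}w(e^{-r}v)$$
is a character of $(\mathbb R^d,+)\times([0,\infty),\oplus)$.

Write $w(y)=w(|y|)$ for vectors, $\rho=\min(p,2)$, and $Y_r=e^{-r}X$. For a homogeneous polynomial $P$ of positive degree, possibly vector-valued, define
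$$
g(r)=E[1-w(Y_r)],\qquad a_P(r)=E[P(Y_r)w(Y_r)].
$$
The function $g$ is nonincreasing and right-continuous, and $g(\infty)=0$. Write $a_k^\theta$ for $a_P$ when $P(y)=\langle\theta,y\rangle^k$.

Let $\gamma_k=\int_0^\infty u^{k-1}w(u)\,du$. This equals $\Gamma(k/p)/p$, or $1/k$ if $p=\infty$. Since $|R_n|\le n$, Fubini's theorem gives
$$\gamma_kE\langle\theta,R_n\rangle^k=\int_{\mathbb R} E[\langle\theta,e^{-r}S_n\rangle^kw(e^{-r}V_n)]\,dr.$$
Expanding the power and using independence, we get for $n\ge k$
$$
\gamma_kE\langle\theta,R_n\rangle^k=\sum_\pi (n)_l\int_{\mathbb R}a^\theta_{k_1}\cdots a^\theta_{k_l}\,(1-g)^{n-l}\,dr. \tag{1}
$$
Here $\pi$ runs over the set partitions of $\{1,\dots,k\}$, with block sizes $k_1,\dots,k_l$, and $(n)_l=n(n-1)\cdots(n-l+1)$.

For $d=1$, $p=2$, bounds of the following kind are in [9, 10].

**Lemma 3.** *Suppose $(R_n)$ is tight. Then, uniformly in $r\in\mathbb R$:*

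1. *$g(r)\asymp E(1\wedge|Y_r|^\rho)$. Hence $g>0$ and $g(r-h)\le Ce^{\rho h}g(r)$ for $h\ge0$.*
2. *$|a_P(r)|+\int_r^\infty|a_P|\le C_Pg(r)$. Hence $\int_{\{g\le u\}}|a_P|\le C_Pu$ for $u>0$.*

*Moreover, $\sup_nE|R_n|^k<\infty$ for every $k$.*

*Proof.* Let $\epsilon=1/14$, and choose $K$ with $P(|R_n|>K)\le\epsilon$ for all $n$. Let $N$ be an independent Poisson variable with mean $t$, where $tg(r)\le\epsilon$. Then
$$P(V_N>e^r)\le2E[1-w(e^{-r}V_N)]=2(1-e^{-tg(r)})\le2\epsilon,$$
so $P(|S_N|>Ke^r)\le3\epsilon$.

The characteristic function of $e^{-r}S_N$ is $e^{-t\Psi}$, where $\Psi(\theta)=E(1-e^{i\langle\theta,Y_r\rangle})$. Thus $|e^{-t\Psi}-1|\le7\epsilon=1/2$ on the ball $|\theta|\le\epsilon/K$. As $\Psi$ is continuous and $\Psi(0)=0$, we get $t|\Psi|\le1$ there. Optimizing over $t$ gives $|\Psi|\le14g(r)$ on this ball. Averaging the real part over the ball, and then using the imaginary part, gives
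$$
E(1\wedge|Y_r|^2)+\big|E[Y_r;|Y_r|\le1]\big|\le Cg(r). \tag{2}
$$
If $p\ge2$, then $1-w(u)\le1\wedge u^2$. If $p\le2$, then $1-w(u)\asymp1\wedge u^p$. This proves (1) of the lemma.

For $P$ of degree $k\ge2$, the second assertion follows from (2), because $u^kw(u)$ and $\int_0^uv^{k-1}w(v)\,dv$ are $O(1\wedge u^2)$. For degree one and $t\ge r$, write
$$
E[Y_tw(Y_t)]=e^{r-t}E[Y_r;|Y_r|\le1]-e^{r-t}E[Y_r(1-w(Y_t));|Y_r|\le1]+E[Y_tw(Y_t);|Y_r|>1].
$$
The first two terms are $O(e^{r-t}g(r))$. The norm of the last term, and the integral of that norm over $t\ge r$, are at most $CP(|Y_r|>1)\le2Cg(r)$.

Finally, let $n\ge2k$. Each integrand in formula (1), including the factor $(n)_l$, is bounded in absolute value by
$$
Cn|a^\theta_{k_1}|(ng)^{l-1}e^{-ng/2}\le C'n|a_{k_1}^\theta|e^{-ng/4}. \tag{3}
$$
Since $\int_{\{g\le u\}}|a_{k_1}^\theta|\le Cu$, the integral of (3) is bounded in $n$. ∎

## 3. Scaling limits

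Assume that $(R_n)$ is tight. Given $r_j\to\infty$, put
$$
\varepsilon_j=g(r_j),\qquad g_j(r)=g(r_j+r)/\varepsilon_j,\qquad a_{P,j}(r)=a_P(r_j+r)/\varepsilon_j .
$$
By Lemma 3, these functions and the tail integrals $\int_r^\infty a_{P,j}$ are locally uniformly bounded. Let $k=\deg P$. If $p<\infty$, then
$$
g'(r)=-pE[|Y_r|^pw(Y_r)],\qquad a_P'(r)=-ka_P(r)+pE[P(Y_r)|Y_r|^pw(Y_r)], \tag{4}
$$
and both are $O(g(r))$. If $p=\infty$, then for $r<t$
$$
|e^{kt}a_P(t)-e^{kr}a_P(r)|\le Ce^{kt}(g(r)-g(t)). \tag{5}
$$

By the theorems of Helly and Arzelà–Ascoli, there is therefore a subsequence along which, for every $P$:

* $g_j\to G$ and $a_{P,j}\to\bar a_P$ at all continuity points of a nonincreasing right-continuous function $G$, and $\bar a_P$ is continuous at these points;
* $\int_r^\infty a_{P,j}$ converges locally uniformly to a primitive of $-\bar a_P$.

We call this a *scaling limit*. It satisfies $G>0$, $|\bar a_P|\le C_PG$, and $G(r)\le Ce^{-\rho r}$ for $r\le0$. Neither $G$ nor the primitives need vanish at $+\infty$.

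Let $a=a_P$ take values in a Euclidean space, and let $b=a_Q$ with $Q\ge0$ scalar. Call $(a,b)$ *admissible*, with constants $c_1,c_2$, if
$$
n\int a(1-g)^{n-1}dr\to c_1,\qquad n\int b(1-g)^{n-1}dr+n(n-1)\int|a|^2(1-g)^{n-2}dr\to c_2. \tag{6}
$$
The *standard pair* has $P(y)=y$ and $Q(y)=|y|^2$. If $ER_n\to m$ and $E|R_n|^2\to q$, then (1) shows that it is admissible, with $c_1=\gamma_1m$ and $c_2=\gamma_2q$.

In a scaling limit, write $\bar a,\bar b$ for the limits of $a,b$, and $A,B$ for the limits of their tail integrals.

**Lemma 4.** *Let $(a,b)$ be admissible and $G$ non-constant. For $u\in J=(\inf G,\sup G)$, put $\tau(u)=\min\{r:G(r)\le u\}$. Then*
$$A(\tau(u))=c_1u\qquad(u\in J).\tag{7}$$
*For continuity points $u<v$ of $\tau$ in $J$,*
$$
\int_u^vB(\tau(z))\,dz+\int_{\tau(v)}^{\tau(u)}|\bar a|^2dr=\tfrac12c_2(v^2-u^2). \tag{8}
$$

*Proof.* Let $\mathcal A(u),\mathcal B(u),\mathcal E(u)$ be the integrals of $a,b,|a|^2$ over $\{g\le u\}$. Since $(1-g)^{n-1}=(n-1)\int_g^1(1-u)^{n-2}du$, condition (6) reads
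$$
n(n-1)\int_0^1(1-u)^{n-2}\mathcal A(u)\,du\to c_1,
$$
$$
n(n-1)\int_0^1(1-u)^{n-2}\big(\mathcal B(u)\,du+d\mathcal E(u)\big)\to c_2.
$$
The second measure is positive. By Lemma 3, each coordinate of $\mathcal A(u)$ becomes nonnegative after adding $Cu$. Karamata's theorem therefore gives, as $u\downarrow0$,
$$
\int_0^u\mathcal A=\tfrac12c_1u^2+o(u^2),\qquad\int_0^u\mathcal B+\mathcal E(u)=\tfrac12c_2u^2+o(u^2).
$$

Take increments between $\varepsilon_ju$ and $\varepsilon_jv$, and divide by $\varepsilon_j^2$. For $z\in[u,v]$ and large $j$, we have $\{g_j\le z\}=[\tau_j(z),\infty)$. The $\tau_j$ are uniformly bounded on $[u,v]$ and converge to $\tau$ at its continuity points. Bounded convergence gives (8) and
$$\int_u^vA(\tau(z))\,dz=\tfrac12c_1(v^2-u^2).$$
Since $A$ is continuous and $\tau$ is right-continuous, (7) follows. ∎

## 4. Two moments force regular variation

**Proposition 5.** *Let $d\ge1$. Suppose that $ER_n\to m$ and $E|R_n|^2\to q$, with $|m|^2<q<\infty$. If $p=2$ and $m=0$, suppose also that all moments of $R_n$ of orders two and four converge. Then*
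$$g(r+h)/g(r)\to e^{-\alpha h}\qquad(r\to\infty,\ h\in\mathbb R),$$
*where either $0\le\alpha<\rho$ or $\alpha=p=2$.*

The hypotheses imply tightness. In §§4.1–4.3 we prove the following.

**Claim.** *There is a finite set $\Lambda\ni0$ such that every scaling limit $G$ is continuous and log-convex, and every slope of $\log G$ on an interval where it is affine belongs to $\Lambda$.*

This is trivial for constant limits. We use the standard pair unless stated otherwise.

### 4.1. The linear equation for finite $p$

Let $\nu_j$ be the law of $Y_{r_j}$ divided by $\varepsilon_j$. Pass to a further subsequence so that the images of $(1\wedge|y|^\rho)\nu_j(dy)$ under $z=|y|^p$ converge weakly to a finite measure $\omega$ on $[0,\infty]$. Define
$$\mu(dz)=\frac{z}{1\wedge z^{\rho/p}}\,\omega(dz)\quad\text{on }(0,\infty).$$
Set $\mu\{0\}=\omega\{0\}$ if $p\le2$, and $\mu\{0\}=0$ if $p>2$. Write
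$$
s=e^{-pr},\qquad L_k(s)=\int_{[0,\infty)}(sz)^ke^{-sz}\mu(dz),
$$
with $0^0=1$. Note that $L_1=-sL_0'$. Weak convergence gives
$$
G(r)=\omega\{\infty\}+\int_0^sL_0(t)\,dt. \tag{9}
$$
For real $k\ge\rho$, it also gives
$$
\varepsilon_j^{-1}E\big[|Y_{r_j+r}|^kw(Y_{r_j+r})\big]\to sL_{k/p-1}(s), \tag{10}
$$
apart from an additional term $\omega\{0\}e^{-2r}$ when $k=2<p$.

That term vanishes. Indeed, for $p>2$ and $s\ge1$ we have $s^{-2/p}(1-e^{-sz})\le1\wedge z^{2/p}$. Dominated convergence in (9) shows that
$$
G(r)=o(e^{-2r})\quad\text{as }r\to-\infty\qquad(2<p<\infty). \tag{11}
$$
Since $\omega\{0\}e^{-2r}\le\bar b\le CG$, it follows that $\omega\{0\}=0$. So (10) always holds as written.

Now let $G$ be non-constant. Then $\mu\ne0$, and
$$G'=-psL_0<0,\qquad G''=p^2s(L_0-L_1).$$
Thus $\tau=G^{-1}$, and (7) gives
$$\bar a=-c_1G'. \tag{12}$$
Insert this in (8), differentiate, and divide by $-G'$. The result is $B=c_2G+|c_1|^2G'$. Differentiating again gives, for any admissible pair,
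$$
\bar b=s(\xi L_0+\eta L_1),\qquad\eta=p^2|c_1|^2,\quad\xi=pc_2-\eta. \tag{13}
$$
For the standard pair, (10) turns this into
$$
L_\delta=\xi L_0+\eta L_1,\qquad\delta=2/p-1, \tag{14}
$$
where $\eta=\Gamma(1/p)^2|m|^2$ and $\xi=\Gamma(2/p)q-\eta$. If $p\le1$, the beta integral gives $\Gamma(1/p)^2\le\Gamma(2/p)$, so $\xi>0$.

### 4.2. Solving the equation

We show that $L_0$ is a nonnegative combination of powers of $s$, with exponents in a finite set that does not depend on $(r_j)$. By (9), $G$ is then a nonnegative combination of exponentials from a fixed finite set. Such a combination is either a single exponential or strictly log-convex, so the Claim follows.

When $\mu\{0\}=0$ and $k<l$, the gamma integral gives
$$
L_k(s)=\int_1^\infty L_l(st)\Phi_{k,l}(t)\,dt,\qquad\Phi_{k,l}(t)=\frac{t^{-l}(t-1)^{l-k-1}}{\Gamma(l-k)}. \tag{15}
$$
Deny's theorem will be applied in the variable $\log s$.

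**Case $p<1$.** Here $\delta>1$. Letting $s\to\infty$ in (14) gives $\xi\mu\{0\}=0$, so $\mu\{0\}=0$. By (14) and (15),
$$L_\delta(s)=\int_1^\infty L_\delta(st)\,(\xi\Phi_{0,\delta}+\eta\Phi_{1,\delta})(t)\,dt.$$
Deny's theorem gives the required form for $L_\delta$, and (15) transfers it to $L_0$.

**Case $p=1$.** Equation (14) is $-(1-\eta)sL_0'=\xi L_0$. Since $\xi L_0>0$, we have $\eta\ne1$, and $L_0$ is a multiple of a fixed power.

**Case $1<p<2$.** Here $0<\delta<1$. Put $F(x)=L_0(e^x)$. We have
$$z^\delta=\frac{\delta}{\Gamma(1-\delta)}\int_0^\infty(1-e^{-tz})t^{-1-\delta}dt.$$
Let $\Pi$ be the image of $\delta t^{-1-\delta}dt/\Gamma(1-\delta)$ under $h=\log(1+t)$. Then (14) becomes
$$
\int_0^\infty(F(x+h)-F(x))\,\Pi(dh)-\eta F'(x)=-\xi F(x).
$$
The left side is the generator, applied to $F$, of the Lévy process $Z$ for which $Z_t+\eta t$ is the driftless subordinator with Lévy measure $\Pi$.

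For $t\le1$ we have $Z_t\ge-\eta$, and $F,F'$ are bounded on every half-line $[x_0,\infty)$. Hence $e^{\xi t}F(x+Z_t)$ is a martingale on $[0,1]$, so
$$F(x)=e^\xi EF(x+Z_1).$$
The law of $Z_1$ has support $[-\eta,\infty)$, so Deny's theorem applies.

**Case $2<p<\infty$.** Here $-1<\delta<0$, and (15) expresses $L_\delta$ as a positive convolution of $L_0$. If $\eta=0$, then $\xi>0$, and Deny's theorem applies to $L_0=L_\delta/\xi$.

If $\eta>0$, put $\zeta=\xi/\eta$. Then (14) says
$$-(s^{-\zeta}L_0)'=\eta^{-1}s^{-\zeta-1}L_\delta .$$
So $s^{-\zeta}L_0$ decreases to a nonnegative limit, and $\int_1^\infty s^{-\zeta-1}L_\delta\,ds<\infty$. If the limit were positive, (15) would give $L_\delta\ge cs^{-\zeta}$ with $c>0$, and this integral would diverge. Therefore
$$L_0(s)=\eta^{-1}\int_1^\infty t^{-\zeta-1}L_\delta(st)\,dt.$$
Insert (15) and apply Deny's theorem.

**Case $p=2$, $m\ne0$.** Here $\eta>0$, and (14) is $-\eta sL_0'=(1-\xi)L_0$. Again $L_0$ is a multiple of a fixed power.

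**Case $p=2$, $m=0$.** We construct a second admissible pair.

First, $\bar a=0$ in every scaling limit of the standard pair. For non-constant $G$ this is (12). For constant $G$ we have $\mu=0$, so (4) and (10) give $\bar a'=-\bar a$. As $\bar a$ is then bounded on $\mathbb R$, it vanishes. Consequently $a_1^\theta(r)=o(g(r))$ as $r\to\infty$.

It follows that a term of (1) tends to zero if it has at least two blocks, one of them a singleton. To see this, take $k_1$ in (3) from another block. On $r\ge r_0$ the bound gains the factor $\sup_{r\ge r_0}|a_1^\theta|/g$, and the integral over $r<r_0$ is exponentially small in $n$. Thus
$$
\gamma_2E\langle\theta,R_n\rangle^2=n\int a_2^\theta(1-g)^{n-1}dr+o(1),
$$
$$
\tfrac13\gamma_4E\langle\theta,R_n\rangle^4=n\int\tfrac13a_4^\theta(1-g)^{n-1}dr+n(n-1)\int(a_2^\theta)^2(1-g)^{n-2}dr+o(1).
$$
The errors are polynomials in $\theta$ of bounded degree, so we may average the second relation over a standard Gaussian $\theta$. This shows that $P(y)=yy^T$ and $Q(y)=|y|^4$ give an admissible pair, if symmetric matrices carry the Euclidean norm
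$$|M|^2=(\operatorname{tr}M)^2+2\operatorname{tr}(M^2).$$

For this pair, $\operatorname{tr}a=-g'/2$ by (4). Hence $\operatorname{tr}c_1=1/2$ and $\eta=4|c_1|^2>1$. Now (10) and (13) give $(\eta-1)sL_0'=\xi L_0$, so $L_0$ is a multiple of a fixed power.

### 4.3. The case $p=\infty$

Here $b(r)=E[|Y_r|^2;|Y_r|\le1]$. Directly from the definitions, $d(e^{2r}b)=-e^{2r}dg$ and $2\int_r^\infty b=g+b$. In the limit,
$$
d(e^{2r}\bar b)=-e^{2r}dG,\qquad2B=G+\bar b. \tag{16}
$$
Let $G$ be non-constant. Let $\Sigma$ be the support of $dG$, and let $I=(r_-,r_+)$ be the interior of the convex hull of $\Sigma$. Then $G(I)\subset J$.

If $G$ equals some $z\in J$ on an interval, letting $u\uparrow z$ and $v\downarrow z$ in (8) shows that $\bar a=0$ a.e. on that interval. For $r\in I$, the function $G$ is constant on $[\tau(G(r)),r]$. So (7) gives $A(r)=c_1G(r)$, that is,
$$
\bar a\,dr=-c_1\,dG\quad\text{on }I. \tag{17}
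$$

*There are no jumps.* A jump of $G$ would make $\tau$ constant on a subinterval of $J$. If $c_1\ne0$, this contradicts (7). If $c_1=0$, then (17) and (8) give $B(\tau(u))=c_2u$ for a.e. $u$, and $c_2>0$ gives the same contradiction. Thus $G,\bar a,\bar b$ are continuous, and $I\neq\emptyset$.

By (17), on $I$ we have $\langle c_1,\bar a\rangle\ge0$ and $|\bar a|^2dr=-\langle c_1,\bar a\rangle\,dG$. Substituting in (8) gives
$$
B+\langle c_1,\bar a\rangle=c_2G. \tag{18}
$$
This holds $dG$-almost everywhere, and hence on $\Sigma$ by continuity.

*There are no gaps.* Suppose $(r,t)$ is a component of $I\setminus\Sigma$. Then $r,t\in\Sigma$, and on $[r,t]$ the function $G$ is constant and $\bar a=0$. By (18), $B(r)=B(t)$. But (16) shows that $-B'=\bar b>0$ on $I$, a contradiction.

So on the closure of $I$, (16) and (18) give
$$
\tfrac12\bar b+\langle c_1,\bar a\rangle=\beta G,\qquad\beta=c_2-\tfrac12. \tag{19}
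$$
The left side is positive on $I$, so $\beta>0$.

*The left endpoint is $-\infty$.* Otherwise $G$ is constant on $(-\infty,r_-]$, and by (5) so are $e^r\bar a$ and $e^{2r}\bar b$. Since $|\bar a|+\bar b\le CG$, both vanish there. This contradicts (19) at $r_-$.

Combining (16), (17) and (19), we obtain, in the sense of distributions on $I$,
$$
2|c_1|^2G''+(2\beta+4|c_1|^2+1)G'+4\beta G=0.
$$
The function $e^{-\alpha r}$ solves this exactly when
$$2(\beta-|c_1|^2\alpha)(2-\alpha)-\alpha=0.$$
This polynomial is positive at $0$ and negative at $2$. It has one root $\alpha_0\in(0,2)$, and any other root exceeds $2$. The bound $G(r)\le Ce^{-2r}$ for $r\le0$ excludes the other root. Hence
$$G(r)=C\exp(-\alpha_0\min(r,r_+)).$$
This proves the Claim with $\Lambda=\{0,-\alpha_0\}$.

### 4.4. Proof of Proposition 5

The sequence $\Delta_k=\log g(k+1)-\log g(k)$ is bounded, by Lemma 3. Suppose it does not converge, and choose $\lambda\notin\Lambda$ strictly between its lower and upper limits. Then $\Delta_k\ge\lambda>\Delta_{k+1}$ for infinitely many $k$. A scaling limit along these $k$ satisfies
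$$\log G(1)-\log G(0)\ge\lambda\ge\log G(2)-\log G(1).$$
By convexity, $\log G$ is affine on $[0,2]$ with slope $\lambda$. This contradicts the Claim.

Thus $\Delta_k\to-\alpha$ for some $\alpha$. Given any scaling limit, pass to a subsequence on which the fractional parts of $r_j$ converge. The convergence $g_j\to G$ is locally uniform, since the functions are monotone and $G$ is continuous. So the convex function $\log G$ has constant increments $-\alpha$ along a translate of $\mathbb Z$. Therefore $G(r)=e^{-\alpha r}$. As all scaling limits agree, $g(r+h)/g(r)\to e^{-\alpha h}$. Lemma 3 gives $0\le\alpha\le\rho$.

It remains to exclude $\alpha=\rho$ when $p\ne2$. For $p>2$, use (11) or §4.3.

Suppose $\alpha=p<2$. Then $G=s$, so $L_0\equiv1$ and $\mu$ is the unit mass at $0$. Equation (14) gives $\xi=0$, which is impossible for $p\le1$. For $1<p<2$, (4) and (10) give $\bar a'=-\bar a$, whereas (12) gives $\bar a=pc_1e^{-pr}$. Hence $c_1=0$ and $\xi=pc_2>0$, again a contradiction. ∎

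## 5. Proofs of Theorems 1 and 2

If $R_n$ converges in distribution, all its moments converge, by Lemma 3. So Proposition 5 applies both in the first part of Theorem 1 and in Theorem 2. We show that $\alpha=0$ gives (D) and that $\alpha>0$ gives (S).

### 5.1. The case $\alpha=0$

The tail $T(x)=P(|X|>x)$ is slowly varying. This is immediate if $p=\infty$, and follows from Karamata's theorem applied to $|X|^p$ otherwise.

Apply Darling's theorem to $|X|$, and also to $|X|^p$ if $p<\infty$. With probability tending to one, there is a unique sample point of largest norm. Its direction $\Theta_n$ satisfies $R_n-\Theta_n\to0$ in probability. For continuous $\varphi\ge0$ on the unit sphere,
$$
E[\varphi(\Theta_n);\text{ unique maximum}]=nE\big[\varphi(X/|X|)(1-T(|X|-))^{n-1};X\ne0\big].
$$
By Karamata's theorem, this tends to $\ell$ if and only if
$$E[\varphi(X/|X|);T(|X|-)\le u]=\ell u+o(u).$$
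For $u=T(x)$, the event here equals $\{|X|>x\}$ almost surely. Every small $u$ lies between $T(2x)$ and $T(x)$ for some large $x$, and $T(2x)\sim T(x)$. So the condition is equivalent to
$$E\big[\varphi(X/|X|)\,\big|\,|X|>x\big]\to\ell.$$

Thus, when $T$ is slowly varying, $R_n$ converges in distribution if and only if (D) holds, and its limit law is then $\sigma$.

In Theorem 2, $\Theta_n=\pm1$ and $(R_n)$ is uniformly integrable. Hence $P(\Theta_n=1)\to(1+m)/2$. So $R_n$ converges in distribution, and (D) holds there too.

### 5.2. The case $\alpha>0$

By regular variation, we can choose $x_n=e^{r_n}$ with $ng(r_n)\to1$. Then $x_{kn}/x_n\to k^{1/\alpha}$. Let $\nu_n$ be $n$ times the law of $X/x_n$.

Let $\mathcal K=\{1,2,\dots\}$ in Theorem 1, and $\mathcal K=\{1,2\}$ in Theorem 2. For $k\in\mathcal K$, the limit $m_k(\theta)=\lim E\langle\theta,R_n\rangle^k$ exists.

Every subsequence has a further subsequence that gives a scaling limit and along which $\nu_n\to\nu$ vaguely on $\mathbb R^d\setminus\{0\}$. We have
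$$\sup_n\int(1\wedge|y|^\rho)\,d\nu_n<\infty,\qquad\limsup_n\nu_n(|y|>e^h)\le2e^{-\alpha h}.$$
It follows that
$$
\int\varphi\,d\nu_n\to\int\varphi\,d\nu \tag{20}
$$
for every bounded, $\nu$-a.e. continuous $\varphi$ with $\varphi(0)=0$ and $\varphi(y)=o(|y|^\rho)$ at $0$. If $p=\infty$, then $\nu_n(|y|>x)\to x^{-\alpha}$, so $\nu$ charges no sphere centred at $0$.

**The limit does not depend on the subsequence.** Fix $t>0$. Use (1) with sample size $\lfloor tn\rfloor$, and shift the variable of integration by $r_n$. By (3) and Lemma 3, the upper limit of the contribution of $|r|>h$ is at most
$$C\big(e^{-\alpha h}+\exp(-te^{\alpha h}/10)\big).$$
We may therefore pass to the limit:
$$
\gamma_km_k(\theta)=\sum_\pi t^l\int\bar a^\theta_{k_1}\cdots\bar a^\theta_{k_l}\exp(-te^{-\alpha r})\,dr\qquad(t>0,\ k\in\mathcal K).
$$

By induction on $k$, this forces
$$\bar a_k^\theta(r)=C_k(\theta)e^{-\alpha r},\tag{21}$$
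with $C_k$ determined by $\alpha,m_1,\dots,m_k$. Indeed, by the induction hypothesis, a term with $l\ge2$ equals $C_{k_1}\cdots C_{k_l}(l-1)!/\alpha$. So the one-block term is a known constant, independent of $t$. Substituting $u=e^{-\alpha r}$ and using uniqueness of Laplace transforms gives (21).

By (20), for $k\in\mathcal K$,
$$
e^{kr}\bar a_k^\theta(r)-\bar a_k^\theta(0)=\int\langle\theta,y\rangle^k\big(w(e^{-r}y)-w(y)\big)\nu(dy).
$$
These identities determine $\int f(|y|)\langle\theta,y\rangle^k\nu(dy)$ for all $f\in C_c(0,\infty)$. For $p=\infty$, they give the integrals over annuli directly. For $p<\infty$, differentiate in $s=e^{-pr}$ and use uniqueness of Laplace transforms.

These integrals determine $\nu$, by polarization and the Stone–Weierstrass theorem. When $d=1$, the values $k=1,2$ suffice. Hence (20) holds along the full sequence, and $na_k^\theta(r_n)\to C_k(\theta)$.

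**The sums converge.** Put
$$\varphi_\theta(y)=e^{i\langle\theta,y\rangle}-1-\big(i\langle\theta,y\rangle-\tfrac12\langle\theta,y\rangle^2\big)w(y).$$
This function satisfies the conditions of (20). Therefore
$$
n\big(Ee^{i\langle\theta,X\rangle/x_n}-1\big)\to iC_1(\theta)-\tfrac12C_2(\theta)+\int\varphi_\theta\,d\nu .
$$
Also $P(V_n>e^hx_n)\le2ng(r_n+h)$, so $S_n/x_n=R_nV_n/x_n$ is tight. It follows that $S_n/x_n$ converges in distribution to some $S$. Since $x_{kn}/x_n\to k^{1/\alpha}$, the vector $S$ is strictly $\alpha$-stable.

Suppose $S$ were constant. Then $\int(1\wedge|y|^2)\,d\nu_n\to0$. For $p\ge2$, this contradicts $ng(r_n)\to1$. For $p<2$, it gives $\nu=0$. Applying (20) to $1-w(y/e)-e^{-p}(1-w(y))$ then gives $e^{-\alpha}=e^{-p}$, which Proposition 5 excludes.

So (S) holds. This proves the necessity in Theorem 1. Theorem 2 follows once we have the converse.

### 5.3. The converse

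This part is essentially classical. Condition (D) was treated in §5.1, and convergence of moments follows from Lemma 3.

Assume (S). Let $S$ be the limit and $\nu$ its Lévy measure, and let $\nu_n$ be $n$ times the law of $X/x_n$. The classical criteria give $\nu_n\to\nu$ weakly outside every ball centred at $0$.

If $\alpha=p=2$, they also give $\nu=0$ and $\int_{|y|\le1}|y|^2d\nu_n\to E|S|^2$. Hence $V_n^2/x_n^2\to E|S|^2>0$ in probability, and $R_n$ has a non-constant Gaussian limit.

If $\alpha<\rho$, the tail of $|X|$ is regularly varying with index $-\alpha$. So $\sup_n\int(1\wedge|y|^{\alpha'})\,d\nu_n<\infty$ for $\alpha<\alpha'<\rho$. The character property then yields
$$
E\big[e^{i\langle\theta,S_n\rangle/x_n}w(e^{-r}V_n/x_n)\big]\to Ee^{i\langle\theta,S\rangle}\exp\Big(-\int e^{i\langle\theta,y\rangle}(1-w(e^{-r}y))\,\nu(dy)\Big).
$$
Realize $S$ as the value at time one of a Lévy process, and let $V$ be the $\ell^p$ norm of its jumps up to that time. Then $0<V<\infty$ almost surely, and the right side is the transform of $(S,V)$. The continuity theorem for Fourier–Laplace transforms, or for hybrid characteristic functions if $p=\infty$ [5, 16], gives $(S_n,V_n)/x_n\Rightarrow(S,V)$. Thus $R_n\Rightarrow S/V$.

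Suppose $S/V$ equals a constant $c$. Fix a point $(s_0,v_0)$ in the support of the pair obtained from $(S,V)$ by removing the jumps of norm greater than one. Let $y\in\operatorname{supp}\nu$ with $|y|>1$, and let $k\in\{1,2\}$. The removed jumps are independent of the rest. With positive probability there are exactly $k$ of them, all arbitrarily close to $y$. Hence
$$s_0+ky=c\,\big(v_0\oplus k^{1/p}|y|\big).$$
Letting $y\to\infty$ along a ray gives $c=k^{1-1/p}y/|y|$ for both $k=1$ and $k=2$. So $p=1$, and $\nu$ is carried by a half-line.

Conversely, in that case $\alpha<1$, so $S$ is the sum of its jumps and $S/V$ is constant. ∎

## 6. Sharpness

**Constant limits must be excluded.** If $p=1$, then $R_n\to EX/E|X|$ for every integrable $X$.

**The fourth moment in Theorem 2 is needed.** If $p=2$, every symmetric real $X$ has $ER_n=0$ and $ER_n^2\to1$.

**The Euclidean norm cannot be replaced by an arbitrary norm.** Let $Z\in\mathbb R^2$ have independent positive coordinates with Laplace transform $e^{-\sqrt s}$. Put $X=W^2Z$, where $W>0$ is independent of $Z$. Given $W_1,\dots,W_n$, the sum $S_n$ has the law of $(\sum W_i)^2Z$. Hence
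$$S_n\Big/\sum_{i\le n}\|X_i\|_1\ \overset d=\ Z/\|Z\|_1$$
for every $n$, whatever the law of $W$. However, $Ee^{-s\|X\|_1}=Ee^{-2\sqrt sW}$. If $P(W=4^k)=2^{-k}$ for $k\ge1$, Karamata's Tauberian theorem shows that the tail of $\|X\|_1$ is not regularly varying.
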